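\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Qq}{[w]_{A_1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\bR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The logarithm in the weak weighted estimate]{On the logarithm in the weak weighted estimate of martingale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $A_1$ conjecture fails for the dyadic martingale transform. It yields the lower bound $\frac1{17}Q\log Q$, which has the sharp order, for every value $Q\ge4$ of the $A_1$ norm. The weight and the test function are self-similar, and the estimate comes down to two linear inequalities, each in one unknown.
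\end{abstract}

\maketitle

\section{The end-point problem. Notation and known results}

Singular integrals are unbounded on $L^1$, and what survives at this end-point is a weak type inequality. The inequality remains true with an $A_1$ weight, but its constant can grow faster than the $A_1$ norm of the weight. The excess is only a logarithm, which makes it hard to detect. We exhibit it on a dyadic example that can be computed by hand.

\subsection{Weak type of the martingale transform}

Let $\cD$ be the dyadic lattice on $\bR$, let $I=[0,1)$, and let $\cD(I)$ consist of the dyadic intervals contained in $I$. We write $\av fJ$ for the average of $f$ over $J$, $h_J$ for the $L^2$-normalized Haar function of $J$, and $w(E)$ for $\int_Ew$. Sets of measure zero are ignored, so $\inf$ means the essential infimum. Logarithms are natural. The dyadic $A_1$ norm of a weight is
$$
\Qq=\sup_{J\in\cD}\frac{\av wJ}{\inf_Jw}\,.
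$$
Denote by $C(w)$ the best constant in the inequality
\begin{equation}\label{weak}
w\Big\{t\in I\colon\sum_{J\in\cD(I)}\eps_J(\vf,h_J)h_J(t)\ge\la\Big\}\le\frac{C(w)}\la\int_I|\vf|\,w\,,
\end{equation}
where $\vf\in L^1(I,w\,dt)$, $\la>0$, and $|\eps_J|\le1$. One choice of signs will serve for all our weights, namely the alternating one:
$$
T\vf=\sum_{n\ge0}(-1)^n\sum_{J\in\cD(I),\ |J|=2^{-n}}(\vf,h_J)h_J\,.
$$
We apply $T$ only to bounded functions, for which the series converges in $L^2(I)$.

\begin{theorem}\label{main}
For every $Q\ge4$ there are a weight $w$ with $\Qq=Q$, a bounded function $\vf\ne0$ on $I$, and a number $\la>0$ such that
$$
\la\,w\{t\in I\colon T\vf(t)\ge\la\}>\frac1{17}\,Q\log Q\int_I|\vf|\,w\,.
$$
In particular, $C(w)\ge\frac1{17}Q\log Q$.
\end{theorem}

Since $\log Q>1$, this contains the main theorem of Nazarov, Reznikov, Vasyunin, and Volberg \cite[Theorem~1.1]{NRVV}, which gives the lower bound $\frac1{515}Q(\log Q)^{1/3}$ for the same range of $Q$.

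\begin{remark}
The order of growth cannot be improved, because of the upper bound $C(w)\le c\,Q\log Q$ of Lerner, Ombrosi, and P\'erez; see \cite{LOP} and \cite[Theorem~1.2]{NRVV}.
\end{remark}

\subsection{Muckenhoupt's problems and earlier counterexamples}

Muckenhoupt and Wheeden asked whether singular integrals map $L^1(Mw)$ to $L^{1,\infty}(w)$, where $M$ is the maximal operator. The answer is negative, by Reguera \cite{R} for the martingale transform and by Reguera and Thiele \cite{RT} for the Hilbert transform. The weaker conjecture $C(w)\le c\,\Qq$, known as the $A_1$ conjecture, was refuted in \cite{NRVV} through differential inequalities for a Bellman function of five variables.

The sharp order $Q\log Q$ is also known. Lerner, Nazarov, and Ombrosi \cite{LNO} obtained it for the Hilbert transform, and Ivanisvili and Volberg \cite{IV} carried their proof over to the martingale transform. These proofs construct an auxiliary $A_2$ weight, estimate the maximal operator by a testing theorem, and reach an $A_1$ weight by duality and Rubio de Francia extrapolation. Os\k{e}kowski \cite{O1} then gave explicit examples of the sharp order for Haar multipliers. This is the result closest to ours; its text was not available to us, so we cannot compare the details. His recent example for the square function \cite{O2} repeats a building block many times and controls the accumulated contributions by a weak law of large numbers.

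From \cite{LNO,IV} we borrow the general shape of the weight, in which multiplied copies sit on a lacunary sequence of intervals. The simplification comes from the test function. Each of its copies is scaled by the distance that still separates the transform from the level $\la$. The level set then becomes self-similar too, and each side of \eqref{weak} is estimated from a single linear relation. No Bellman function, extrapolation, second moment, or limit theorem is needed, and none of the results quoted above is used.

\subsection{Plan of the paper}

Section~\ref{unw} involves no weight. There we construct the test function and derive two pointwise relations for it. In Section~\ref{wtd} we define the weight and integrate these relations against it.

\section{Unweighted part: the test function}\label{unw}

Fix $Q\ge4$, and let $k\ge1$ be the integer with $4^k\le Q<4^{k+1}$. Consider the disjoint dyadic intervals
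$$
R_j=[4^{-j},\,2\cdot4^{-j}),\qquad j=1,\dots,k\,.
$$

\subsection{The building block}

Put
$$
u=2\cdot4^k\chi_{[4^{-k}/2,\;4^{-k})}-2\chi_{[1/2,\,1)}\,.
$$
This function vanishes on every $R_j$, has zero mean, and satisfies $\int_I|u|=2$.

\begin{lemma}\label{block}
On $R_j$ the function $Tu$ is equal to $c_j=\frac23(4^j+2)$.
\end{lemma}

\begin{proof}
Let $t\in R_j$, and let $a_n$ be the average of $u$ over the dyadic interval of length $2^{-n}$ containing $t$. This interval is $[0,2^{-n})$ for $n<2j$, and it lies in $R_j$ for $n\ge2j$. Thus $a_n=2^n$ for $0<n<2j$, and all other $a_n$ vanish. Hence
\[
Tu(t)=\sum_{n\ge0}(-1)^n(a_{n+1}-a_n)=2\,(2-4+\dots+2^{2j-1})=\tfrac23(4^j+2)\,.\qedhere
\]
\end{proof}

\subsection{Main relations}

For a function $f$ on $I$, let $S_jf$ be its copy on $R_j$:
$$
S_jf(t)=f(4^jt-1)\quad\text{for }t\in R_j,\qquad S_jf(t)=0\quad\text{for }t\notin R_j\,.
$$
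The operator $S_j$ sends $h_J$ to a multiple of a Haar function $2j$ generations deeper, and $T$ gives the same sign to both. Therefore $TS_jf=S_jTf$ for every $f\in L^2(I)$ with zero mean.

We choose the level and the test function as follows:
$$
\la=c_k,\qquad A=\sum_{j=1}^k\Big(1-\frac{c_j}\la\Big)S_j,\qquad\vf=\sum_{n\ge0}A^nu\,.
$$
The coefficients of $A$ lie in $[0,1)$ and the $R_j$ are disjoint, so the norm of $A$ on $L^\infty$ is less than $1$. Also, $A$ preserves zero mean. Consequently $\vf$ is bounded, has zero mean, and satisfies $\vf=u+A\vf$.

\begin{lemma}\label{rel}
Let $E=\{t\in I\colon T\vf(t)\ge\la\}$. Then
\begin{align}
|\vf|&=|u|+\sum_{j=1}^k\Big(1-\frac{c_j}\la\Big)S_j|\vf|\,,\label{rel1}\\
\chi_E&\ge S_k\chi_I+\sum_{j=1}^{k-1}S_j\chi_E\,.\label{rel2}
\end{align}
\end{lemma}

\begin{proof}
The functions $u,S_1\vf,\dots,S_k\vf$ live on disjoint sets, which gives \eqref{rel1}. Next, $\psi=T\vf$ satisfies $\psi=Tu+A\psi$. By Lemma~\ref{block} this means that
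$$
\la-\psi=\Big(1-\frac{c_j}\la\Big)(\la-S_j\psi)\qquad\text{on }R_j\,.
$$
So $\psi=\la$ on all of $R_k$, while for $j<k$ we have $\psi\ge\la$ at those points of $R_j$ where $S_j\psi\ge\la$. This is \eqref{rel2}.
\end{proof}

\section{The weight, its properties, and the weighted estimate}\label{wtd}

For almost every $t\in I$ the expansion of $t$ in base $4$ contains a digit $2$ or $3$. Let $\nu(t)$ be the number of ones that precede the first such digit. Put
$$
w(t)=b^{\nu(t)},\qquad\text{where}\quad b=3-\frac4{Q+1}\in(2,3),
$$
and extend $w$ to $\bR$ with period $1$. Clearly $w\ge1$, and $w=1$ on each of the intervals $[4^{-n}/2,\,4^{-n})$, $n\ge0$. In particular, $w=1$ wherever $u\ne0$.

\subsection{The properties of $w$}

\subsubsection{The first property: total mass}

Summing over the number $n$ of digits that precede the first $2$ or $3$, we find
\begin{equation}\label{mass}
w(I)=\frac12\sum_{n\ge0}\Big(\frac{1+b}4\Big)^n=\frac2{3-b}=\frac{Q+1}2\,.
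\end{equation}

\subsubsection{The second property: self-similarity}

The expansion of $t\in R_j$ consists of $j-1$ zeros, a one, and then the digits of $4^jt-1$. Hence $w=b\,S_jw$ on $R_j$, and for every bounded $f$
\begin{equation}\label{self}
\int_I(S_jf)\,w=p_j\int_If\,w,\qquad\text{where}\quad p_j=b\,4^{-j}.
\end{equation}

\subsubsection{The third property: $\Qq=Q$}

We have $w(t)=w(4t)$ on $[0,\frac14)$ and $w(t)=b\,w(4t-1)$ on $[\frac14,\frac12)$. So if a dyadic interval $J$ lies in one of these two quarters, the ratio $\av wJ/\inf_Jw$ is the same as for some interval of $\cD(I)$ that is four times longer. Repeating this step, we reduce every $J\in\cD(I)$ to one of three cases: a subinterval of $[\frac12,1)$, the interval $I$, or the interval $[0,\frac12)$. In all three cases the infimum is $1$, and by \eqref{mass} the averages are
$$
1,\qquad\frac{Q+1}2,\qquad 2\Big(\frac{Q+1}2-\frac12\Big)=Q,
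$$
respectively. By periodicity the other intervals of $\cD$ give no new ratios. Thus $\Qq=Q$.

\subsection{The idea of the estimate}

The following picture is not used in the proof, but it explains the construction. With respect to the normalized measure $w\,dt$, a point falls into $R_j$ with probability about $4^{-j}$, the transform gains about $4^j$ there, and everything starts again inside $R_j$. This is a truncated St.~Petersburg game, as in \cite{O2}, and its mean gain is about $k$ per unit of stake. In the spirit of bold play \cite{DS}, we always stake just enough for the top prize to bring us to the goal $\la$. The weight allows about $Q\ge4^k$ rounds, so the top prize has a good chance to come. On the other hand, the accumulated gains never exceed $\la$, so the expected total stake is at most about $\la/k$.

\subsection{The logarithmic growth}

\begin{proof}[Proof of Theorem~\ref{main}]
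Let $F=\int_I|\vf|\,w$. This number is positive by \eqref{rel1}, and it is finite because $\vf$ is bounded. Integrate \eqref{rel1} against $w$, using \eqref{self}. Since $\sum_jp_j<b/3<1$ and $p_jc_j>\frac23b>\frac43$, we get
$$
F=2+F\sum_{j=1}^kp_j\Big(1-\frac{c_j}\la\Big)\le2+F\Big(1-\frac{4k}{3\la}\Big),
$$
that is,
\begin{equation}\label{norm}
F\le\frac{3\la}{2k}\,.
\end{equation}

In the same way \eqref{rel2} gives
$$
w(E)\ge p_k\,w(I)+w(E)\sum_{j=1}^{k-1}p_j\,.
$$
Since $p_k>2/Q$, we have
$$
1-\sum_{j=1}^{k-1}p_j=1-\frac b3+\frac43\,p_k=\frac43\Big(\frac1{Q+1}+p_k\Big)\le2p_k\,,
$$
and therefore
\begin{equation}\label{level}
w(E)\ge\frac{w(I)}2>\frac Q4\,.
\end{equation}

Finally, $Q<4^{k+1}\le16^k$ and $6\log16<17$. So \eqref{norm} and \eqref{level} yield
\[
\frac{\la\,w(E)}F>\frac{kQ}6>\frac{Q\log Q}{6\log16}>\frac1{17}\,Q\log Q\,.\qedhere
\]
\end{proof}

\begin{remark}
The theorem remains true if only finite Haar sums are admitted as test functions. Indeed, $\vf_N=\sum_{n<N}A^nu$ is such a sum, and $\vf_N\to\vf$ uniformly. Moreover, $T\vf_N=T\vf-A^NT\vf$ coincides with $T\vf$ outside a set of measure at most $3^{-N}$. As $w$ is integrable on $I$, the strict inequality of Theorem~\ref{main} holds for $\vf_N$ when $N$ is large.
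\end{remark}

\begin{thebibliography}{NRVV}

\bibitem[DS]{DS}
L.~E.~Dubins, L.~J.~Savage, \emph{How to Gamble If You Must: Inequalities for Stochastic Processes}, McGraw-Hill, New York, 1965.

\bibitem[IV]{IV}
P.~Ivanisvili, A.~Volberg, \emph{Martingale transform and square function: some weak and restricted weak sharp weighted estimates}, arXiv:1711.10578.

\bibitem[LNO]{LNO}
A.~K.~Lerner, F.~Nazarov, S.~Ombrosi, \emph{On the sharp upper bound related to the weak Muckenhoupt--Wheeden conjecture}, Anal. PDE \textbf{13} (2020), 1939--1954.

\bibitem[LOP]{LOP}
A.~K.~Lerner, S.~Ombrosi, C.~P\'erez, \emph{$A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. \textbf{16} (2009), 149--156.

\bibitem[NRVV]{NRVV}
F.~Nazarov, A.~Reznikov, V.~Vasyunin, A.~Volberg, \emph{On weak weighted estimates of martingale transform}, arXiv:1612.03958.

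\bibitem[O1]{O1}
A.~Os\k{e}kowski, \emph{Explicit counterexamples to the weak Muckenhoupt--Wheeden conjecture}, Math. Z. \textbf{298} (2021), 1727--1734.

\bibitem[O2]{O2}
A.~Os\k{e}kowski, \emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem[R]{R}
M.~C.~Reguera, \emph{On Muckenhoupt--Wheeden conjecture}, Adv. Math. \textbf{227} (2011), 1436--1450.

\bibitem[RT]{RT}
M.~C.~Reguera, C.~Thiele, \emph{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. \textbf{19} (2012), 1--7.

\end{thebibliography}

\end{document}
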